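\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Bl}{\mathbf{l}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qand}{\quad\text{and}\quad}
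\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\nor}[1]{\left\Vert#1\right\Vert}
\newcommand{\SP}{\A \, \ol{\times}_{\al} \, P}

\begin{document}

\title[W*-Semicrossed Products by Averaging]{W*-Semicrossed Products by Averaging: Hyper-reflexivity and the Bicommutant Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Bickerton and Kakariadis on reflexivity, hyper-reflexivity and the bicommutant property for w*-semicrossed products over $\bF_+^d$ and $\bZ_+^d$.
The distance estimate comes from averaging two explicit families of rank one annihilators over the circle.
For an action with uniform bound $K$ it lowers the distance constant from $3K^4$ to $1+2K^2$.
Bercovici's theorem on commutants that contain two isometries with orthogonal ranges is not used; it is recovered as a special case, with the same constant $3$.
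\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A unital operator algebra is \emph{reflexive} when its invariant subspaces determine it.
Following Arveson \cite{Arv75}, it is \emph{hyper-reflexive} when they also determine, up to a constant, the distance of any operator from it.
It has the \emph{bicommutant property} when it is the commutant of its commutant.
The basic non-selfadjoint example is the analytic Toeplitz algebra, which is reflexive by Sarason \cite{Sar66} and hyper-reflexive by Davidson \cite{Dav87}.
For its free analogues the corresponding results are due to Arias-Popescu \cite{AP95} and Davidson-Pitts \cite{DP99}.
Bercovici \cite{Ber98} then showed that two isometries with orthogonal ranges in the commutant force hyper-reflexivity with constant $3$.
His theorem remains a standard tool; see for example Fuller-Kennedy \cite{FK13} and Eleftherakis \cite{Ele26}.

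Reflexivity of one-variable w*-semicrossed products was studied by Kakariadis \cite{Kak09}, and that of Hardy algebras of W*-correspondences by Helmer \cite{Hel14}.
Bickerton and Kakariadis \cite{BK17} treated actions of $\bF_+^d$ and $\bZ_+^d$ whose $i$-th generator is implemented by an invertible row operator of length $n_i$, subject to a uniform bound.
Cuntz families give such actions, with bound $1$.
The outcome depends on the \emph{capacity}, which is $\sum_i n_i$ for $\bF_+^d$ and $\prod_i n_i$ for $\bZ_+^d$.
We prove their main result in the following form.

\begin{theorem}[Theorem \ref{T:hyper}, Theorem \ref{T:one}]\label{T:main}
Let $\al$ be a uniformly bounded spatial action of $P = \bF_+^d$ or $P = \bZ_+^d$ on a unital w*-closed algebra $\A$.

\textup{(i)} If the capacity is at least $2$ then every w*-closed subspace of $\SP$ is hyper-reflexive with constant at most $1 + 2K^2$.
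For $\bF_+^d$ the number $K$ is the uniform bound of the action, and for $\bZ_+^d$ it is the bound of any one generator with $n_i \geq 2$.

\textup{(ii)} If the capacity is $1$ and $\A$ is reflexive then $\SP$ is reflexive.
\end{theorem}

This contains \cite[Theorems 1.1, 5.2 and 5.11]{BK17}, where the constant is $3K^4$; note that $K \geq 1$.
The second theorem of that paper \cite[Theorem 1.2]{BK17} takes only a few more lines.

\begin{theorem}[Theorem \ref{T:bicom}]\label{T:main2}
For an action as in Theorem \ref{T:main}, the bicommutant property holds for $\SP$ exactly when it holds for $\A$.
\end{theorem}

In \cite{BK17} the algebra over $\bF_+^d$ is carried by a similarity into the tensor product of $\B(\H)$ with a free semigroup algebra, and the algebra over $\bZ_+^d$ is decomposed into iterated one-variable products.
Item (i) is then deduced from Bercovici's theorem and item (ii) from \cite[Theorem 2.9]{Kak09}.
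For Cuntz families one can skip the similarity by looking at the commutant, but the analytic work still lies in \cite{Ber98}.
There one verifies an approximate factorization property for w*-continuous functionals, and then reaches exact rank one annihilators by successive corrections.
Successive corrections also produce the constant $3$ in the recent \cite[Proposition 6.3]{Pre26}, for a different class of algebras.

Our simplification is that the annihilators can be written down.
Suppose that $V$ is power bounded and commutes with $S$, and that $V^* y = \la y$ with $|\la|^2 = 1/2$.
Then
\[
\Big\langle S \Big(\xi - \sum_{k \geq 1} \la^k V^k \xi\Big), y \Big\rangle = \Big(1 - \sum_{k \geq 1} 2^{-k}\Big) \sca{S\xi, y} = 0.
\]
Averaging over the argument of $\la$ moves a vector functional into the ranges of the powers of $V$, at a cost of $1 + K^2$.
Once the terms of a trace class functional have been moved to disjoint ranges, a second average combines them into one vector functional, at a cost of $K^2$.
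This proves item (i) for both semigroups at once, with no factorization theory and no reduction to a model.
The same eigenvectors give item (ii).
Beyond elementary Hilbert space theory we use only trace class duality and Fej\'er's theorem.

Several ingredients are borrowed.
Eigenvectors of the adjoint have been used to prove reflexivity since Sarason \cite{Sar66}, and in particular in \cite{Kak09, BK17}.
Distance estimates through inner functions appear in \cite{Dav87}, and through averaging in Rosenoer \cite{Ros82}.
Combining vector functionals by isometries with orthogonal ranges is the device of Davidson-Pitts \cite{DP99} for the $\mathbb{A}_1$ property, and the plan of comparing a functional with a displaced copy of it underlies \cite{Ber98}.
The operators $W_{i,j}$ below come from \cite{BK17}, and Proposition \ref{P:char} is a variant of \cite[Proposition 3.2 and Theorem 4.1]{BK17}.
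What appears to be new is Lemma \ref{L:move} and the resulting proof of Theorem \ref{T:dist}.

Sections \ref{S:pre} and \ref{S:dyn} fix the notation and describe the algebras.
The bicommutant property is treated in Section \ref{S:bicom} and reflexivity in Section \ref{S:ref}.
We do not revisit the applications to factors in \cite{BK17}, which combine Theorem \ref{T:main} with the results of \cite{Hel14}.

\section{Preliminaries}\label{S:pre}

Inner products are linear in the first variable, Hilbert spaces need not be separable, and $dz$ denotes normalized Haar measure on $\bT$.

\subsection{Semigroup operators}

Throughout, $P$ is either the free semigroup $\bF_+^d$ with $1 \leq d \leq \infty$, or $\bZ_+^d$ with $1 \leq d < \infty$.
Both are written multiplicatively, with identity $\emptyset$, generators $i = 1, 2, \dots$ and word length $|w|$.
On $\ell^2(P)$ and $\H \otimes \ell^2(P)$ we have the isometries
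\[
\Bl_p e_w = e_{pw} \qand R_p (h \otimes e_w) = h \otimes e_{wp}.
\]
An operator $T$ on $\H \otimes \ell^2(P)$ has entries $T_{q,w} \in \B(\H)$, determined by $T(h \otimes e_w) = \sum_q T_{q,w} h \otimes e_q$.
Put $U_z (h \otimes e_w) = z^{|w|} h \otimes e_w$ for $z \in \bT$.
The w*-integral
\[
G_m(T) = \int_\bT z^{-m} U_z T U_z^* \, dz \qquad (m \in \bZ)
\]
keeps the entries $T_{q,w}$ with $|q| - |w| = m$ and deletes the others.
By Fej\'er's theorem, the Ces\`aro means of $\sum_m G_m(T)$ tend to $T$ in the w*-topology.

\subsection{Row operators}

Let $u_i = [u_{i,j}]_j \colon \H \otimes \ell^2(n_i) \to \H$ be invertible row operators, where $1 \leq n_i \leq \infty$.
The inverse of $u_i$ is a column $v_i = [v_{i,j}]_j$, and
\begin{equation}\label{eq:vu}
v_{i,j} u_{i,j'} = \de_{j,j'} I.
\end{equation}
For a word $\mu = i_1 \dots i_m \in \bF_+^d$ put
\[
\wh{u}_\mu = u_{i_1} (u_{i_2} \otimes I) \cdots (u_{i_m} \otimes I), \qquad \wh{u}_\emptyset = I_\H.
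\]
This is an invertible row whose entries are the products $u_{i_1,j_1} \cdots u_{i_m,j_m}$.
Its inverse $\wh{v}_\mu$ is the column with entries $v_{i_m,j_m} \cdots v_{i_1,j_1}$.
A family of rows is \emph{uniformly bounded by $K$} if $\nor{\wh{u}_\mu} \leq K$ and $\nor{\wh{v}_\mu} \leq K$ for every word $\mu$ in the indices of that family.
A Cuntz family is a unitary row, so for Cuntz families we can take $K = 1$.

\subsection{Hyper-reflexivity}

Let $\X$ be a w*-closed subspace of $\B(\K)$.
We call $(x,y) \in \K \times \K$ a \emph{null pair} for $\X$ if $\sca{Sx,y} = 0$ for all $S \in \X$, and we set
\[
\be(T,\X) = \sup \{ |\sca{Tx,y}| \mid (x,y) \text{ is a null pair for $\X$}, \ \nor{x}, \nor{y} \leq 1 \}.
\]
The space $\X$ is \emph{reflexive} if $\be(T,\X) = 0$ implies $T \in \X$.
It is \emph{hyper-reflexive with constant at most $C$} if $\dist(T,\X) \leq C \be(T,\X)$ for all $T \in \B(\K)$.
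These are the usual definitions for subspaces \cite{KL86}.
When $\X$ is a unital algebra, $\ol{\X x}$ is the least invariant subspace containing $x$.
In that case $\be(T,\X)$ is the supremum of $\nor{(I-Q)TQ}$ over the invariant projections $Q$, as in \cite{BK17}.

By the Hahn-Banach theorem, $\dist(T,\X)$ is the supremum of $|\phi(T)|$ over the w*-continuous functionals $\phi$ of norm at most $1$ that vanish on $\X$.
The singular value decomposition of a trace class operator puts each such $\phi$ in the form
\begin{equation}\label{eq:phi}
\phi(X) = \sum_{n \geq 0} \sca{X \xi_n, \eta_n} \quad \text{with} \quad \sum_{n} \nor{\xi_n}^2 \leq 1, \quad \sum_{n} \nor{\eta_n}^2 \leq 1.
\end{equation}

\section{Dynamical systems}\label{S:dyn}

Let $\A \subseteq \B(\H)$ be a unital w*-closed algebra.
An \emph{action} of $P$ on $\A$ is a family of unital, w*-continuous, completely bounded endomorphisms $\al_w$ such that $\al_\emptyset = \mathrm{id}$, $\al_{pw} = \al_p \al_w$ and $\sup_w \nor{\al_w} < \infty$.

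\begin{definition}
Put $\pi(a) (h \otimes e_w) = \al_w(a) h \otimes e_w$.
The \emph{w*-semicrossed product} $\SP$ is the w*-closed linear span of the operators $R_p \pi(a)$ with $p \in P$ and $a \in \A$.
\end{definition}

It is a unital algebra because $\pi(a) R_p = R_p \pi(\al_p(a))$.
For $P = \bF_+^d$ it is the algebra denoted by $\A \, \ol{\times}_\al \, \mathcal{R}_d$ in \cite{BK17}.
The left version $\A \, \ol{\times}_\al \, \mathcal{L}_d$ is its conjugate by the unitary that reverses words, so all our results hold for both.

\begin{definition}
An invertible row $u_i$ \emph{implements} $\al_i$ if $\al_i(a) = u_i (a \otimes I) v_i$ for all $a \in \A$.
The action is \emph{uniformly bounded spatial} if every $\al_i$ is implemented by an invertible row $u_i$ and:
\begin{itemize}
\item for $P = \bF_+^d$, the family $\{u_i\}_i$ is uniformly bounded by some $K$;
\item for $P = \bZ_+^d$, each singleton $\{u_i\}$ is uniformly bounded by some $K_i$.
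\end{itemize}
\end{definition}

No commutation relations between the rows are assumed.
Whenever $u_i$ implements $\al_i$ we define
\[
W_{i,j} = u_{i,j} \otimes \Bl_i \qand Y_{i,j} = v_{i,j}^* \otimes \Bl_i.
\]
Since $\al_{iw}(a) u_{i,j} = u_{i,j} \al_w(a)$, the operator $W_{i,j}$ commutes with $\pi(\A)$.
It clearly commutes with every $R_p$, and thus
\begin{equation}\label{eq:W}
W_{i,j} \in (\SP)'.
\end{equation}
This is all we need to know about $\SP$ for Theorem \ref{T:main}(i).
The other two statements use the following converse.

\begin{proposition}\label{P:char}
Suppose that every $\al_i$ is implemented by an invertible row.
Then $T \in \SP$ if and only if $T$ commutes with every $W_{i,j}$ and all entries of $T$ lie in $\A$.
\end{proposition}

\begin{proof}
The conditions define a w*-closed subspace that contains each $R_p \pi(a)$, so they are necessary.
Conversely assume that they hold, and put $a_p = T_{p,\emptyset}$.
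Let $w = i_1 \cdots i_m$ and $u = u_{i_1,j_1} \cdots u_{i_m,j_m}$.
Then $T$ commutes with $u \otimes \Bl_w$, whence
\[
T(uh \otimes e_w) = (u \otimes \Bl_w) \sum_p a_p h \otimes e_p = \sum_p \al_w(a_p) u h \otimes e_{wp}.
\]
As $j_1, \dots, j_m$ vary, $u$ runs over the entries of a surjective row, so the vectors $uh$ have dense span in $\H$.
Therefore $T_{wp,w} = \al_w(a_p)$, and $T_{q,w} = 0$ for $q \notin wP$.
It follows that $G_m(T) = 0$ for $m < 0$ and that, entry by entry,
\[
G_m(T) = \sum_{|p| = m} R_p \pi(a_p) \quad \text{for } m \geq 0.
\]
The sum is finite unless $P = \bF_+^\infty$.
In that case its terms equal $R_p R_p^* G_m(T)$, and the projections $R_p R_p^*$ with $|p| = m$ are pairwise orthogonal, so the sum converges in the w*-topology.
Thus every $G_m(T)$ is in $\SP$, and so is $T$ by Fej\'er's theorem.
\end{proof}

\section{The bicommutant property}\label{S:bicom}

There is no need to compute the whole commutant.

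\begin{theorem}\label{T:bicom}
Let $\al$ be a uniformly bounded spatial action of $P$ on $\A$.
Then $(\SP)'' = \SP$ if and only if $\A'' = \A$.
\end{theorem}

\begin{proof}
Suppose that $\A'' = \A$ and let $T \in (\SP)''$.
The commutant of $\SP$ contains every $W_{i,j}$ and every $b \otimes I$ with $b \in \A'$.
Hence $T$ commutes with the $W_{i,j}$ and its entries lie in $\A'' = \A$.
Proposition \ref{P:char} gives $T \in \SP$.

For the converse, regard each $w \in P$ as a word, with the letters in increasing order when $P = \bZ_+^d$.
Then $\al_w(a) = \wh{u}_w (a \otimes I) \wh{v}_w$, and the operators $\wh{u}_w, \wh{v}_w$ are bounded by $K$ in the free case and by $K_1 \cdots K_d$ in the abelian case.
So $U = \bigoplus_w \wh{u}_w$ is an invertible operator from a direct sum of copies of $\H$ onto $\H \otimes \ell^2(P)$, and $\pi(a) = U (a \otimes I) U^{-1}$.
Let $c \in \A''$.
An operator commuting with $\A \otimes I$ has its entries in $\A'$, so it commutes with $c \otimes I$.
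Therefore
\[
U (c \otimes I) U^{-1} \in \pi(\A)'' \subseteq (\SP)''.
\]
The $(\emptyset,\emptyset)$-entry of this operator is $c$.
If $(\SP)'' = \SP$ we conclude that $c \in \A$.
\end{proof}

The tensor products listed in \cite[Corollaries 4.2 and 4.5]{BK17} are covered by taking the trivial action.

\section{Reflexivity}\label{S:ref}

\subsection{A distance estimate}

In this subsection $\X$ is any w*-closed subspace of some $\B(\K)$.
We fix $T \in \B(\K)$ and write $\be = \be(T,\X)$.

\begin{lemma}\label{L:av}
Let $(x_k)_{k \geq 0}$ and $(y_k)_{k \geq 0}$ be square summable sequences in $\K$ such that
\[
\lim_{N \to \infty} \Big\langle S \sum_{k \leq N} z^k x_k, \sum_{k \leq N} z^k y_k \Big\rangle = 0 \quad \text{for all } S \in \X, \ z \in \bT.
\]
Then
\[
\Big| \sum_k \sca{T x_k, y_k} \Big| \leq \be \Big( \sum_k \nor{x_k}^2 \Big)^{1/2} \Big( \sum_k \nor{y_k}^2 \Big)^{1/2}.
\]
\end{lemma}

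\begin{proof}
The series $x(z) = \sum_k z^k x_k$ and $y(z) = \sum_k z^k y_k$ converge in $L^2(\bT;\K)$.
Along a common subsequence their partial sums converge almost everywhere, so $(x(z), y(z))$ is a null pair for almost every $z$.
Hence
\[
\Big| \sum_k \sca{T x_k, y_k} \Big| = \Big| \int_\bT \sca{T x(z), y(z)} dz \Big| \leq \be \int_\bT \nor{x(z)} \nor{y(z)} dz.
\]
Now apply the Cauchy-Schwarz inequality and Parseval's identity.
\end{proof}

Suppose that $V \in \X'$ and $Z \in \B(\K)$ satisfy
\begin{equation}\label{eq:VZ}
Z^* V = I \qand \|V^k\|, \|Z^k\| \leq K \ \text{ for all } k \geq 1.
\end{equation}
For $\eta \in \ker V^*$ and $|\la| < 1$ put $f_\la = \sum_{k \geq 0} \la^k Z^k \eta$.
Since $V^* Z = I$ we have $V^* f_\la = \la f_\la$, and consequently
\begin{equation}\label{eq:eig}
\langle S V^k \xi, f_\la \rangle = \langle V^k S \xi, f_\la \rangle = \ol{\la}^{\,k} \sca{S \xi, f_\la} \quad \text{for } S \in \X, \ \xi \in \K, \ k \geq 0.
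\end{equation}

\begin{lemma}\label{L:move}
Let $V \in \X'$ and $Z$ satisfy \eqref{eq:VZ}.
Then for all $\xi \in \K$ and $\eta \in \ker V^*$ we have
\[
\Big| \sca{T\xi,\eta} - \sum_{k \geq 1} 2^{-k} \langle T V^k \xi, Z^k \eta \rangle \Big| \leq (1 + K^2) \, \be \nor{\xi} \nor{\eta}.
\]
\end{lemma}

\begin{proof}
Put $x_0 = \xi$, $y_0 = \eta$, and
\[
x_k = - 2^{-k/2} V^k \xi, \qquad y_k = 2^{-k/2} Z^k \eta \qquad (k \geq 1).
\]
Let $z \in \bT$ and $\la = z/\sqrt{2}$.
The series $\sum_k z^k x_k$ and $\sum_k z^k y_k$ converge in norm to $\xi - \sum_{k \geq 1} \la^k V^k \xi$ and $f_\la$.
These two vectors form a null pair by \eqref{eq:eig}, because $\sum_{k \geq 1} |\la|^{2k} = 1$.
Moreover $\sum_k \nor{x_k}^2 \leq (1 + K^2) \nor{\xi}^2$ and $\sum_k \nor{y_k}^2 \leq (1 + K^2) \nor{\eta}^2$.
The inequality is now Lemma \ref{L:av}.
\end{proof}

\begin{theorem}\label{T:dist}
Suppose that there are operators $V_n \in \X'$ and $Z_n \in \B(\K)$, for $n \geq 0$, such that:
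\begin{itemize}
\item[(a)] $Z_m^* V_n = \de_{m,n} I$ for all $m, n$;
\item[(b)] $\|V_n^k\|, \|Z_n^k\| \leq K$ for all $n \geq 0$ and $k \geq 1$;
\item[(c)] $V_n^* \to 0$ in the strong operator topology.
\end{itemize}
Then $\X$ is hyper-reflexive with constant at most $1 + 2K^2$.
\end{theorem}

\begin{proof}
Let $\phi$ vanish on $\X$ and have the form \eqref{eq:phi}.
We must show that $|\phi(T)| \leq (1 + 2K^2) \be$.
Fix $\eps > 0$.
By (c) we may pass to a subsequence of the pairs $(V_n, Z_n)$ and assume that $\nor{V_n^* \eta_n} \leq \eps \nor{\eta_n} / K$ for every $n$.
Put
\[
T_n = \sum_{k \geq 1} 2^{-k} (Z_n^k)^* T V_n^k,
\]
so that $\nor{T_n} \leq K^2 \nor{T}$, and split
\begin{equation}\label{eq:split}
\phi(T) = \sum_n \sca{(T - T_n) \xi_n, \eta_n} + \sum_n \sca{T_n \xi_n, \eta_n}.
\end{equation}

For the first sum, the vector $\eta_n' = \eta_n - Z_n V_n^* \eta_n$ lies in $\ker V_n^*$ and satisfies $\nor{\eta_n - \eta_n'} \leq \eps \nor{\eta_n}$.
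We apply Lemma \ref{L:move} to $\xi_n$ and $\eta_n'$, and use $\nor{T - T_n} \leq (1 + K^2) \nor{T}$ on the remainder $\eta_n - \eta_n'$.
As $\sum_n \nor{\xi_n} \nor{\eta_n} \leq 1$, this gives
\[
\sum_n |\sca{(T - T_n) \xi_n, \eta_n}| \leq (1 + K^2) \big( (1 + \eps) \be + \eps \nor{T} \big).
\]

For the second sum, fix $k \geq 1$.
By (a) we have $(Z_m^k)^* S V_n^k = (Z_m^k)^* V_n^k S = \de_{m,n} S$ for $S \in \X$.
Hence for every $z \in \bT$,
\[
\Big\langle S \sum_{n \leq N} z^n V_n^k \xi_n, \sum_{n \leq N} z^n Z_n^k \eta_n \Big\rangle = \sum_{n \leq N} \sca{S \xi_n, \eta_n} \longrightarrow \phi(S) = 0.
\]
Lemma \ref{L:av} and (b) yield $| \sum_n \langle T V_n^k \xi_n, Z_n^k \eta_n \rangle | \leq K^2 \be$.
Multiply by $2^{-k}$ and sum over $k$.
The double series converges absolutely, so
\[
\Big| \sum_n \sca{T_n \xi_n, \eta_n} \Big| \leq K^2 \be.
\]
It remains to insert both estimates in \eqref{eq:split} and let $\eps \to 0$.
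\end{proof}

\begin{corollary}[Bercovici \cite{Ber98}]
If $\X'$ contains isometries $W_1, W_2$ with orthogonal ranges then $\X$ is hyper-reflexive with constant at most $3$.
\end{corollary}

\begin{proof}
The isometries $V_n = Z_n = W_1^n W_2$ have pairwise orthogonal ranges.
So (a) and (b) hold with $K = 1$, and (c) follows from Bessel's inequality.
\end{proof}

\begin{remark}
For $|\la|^2 = 1/2$ we have
\[
1 - \sum_{k \geq 1} \la^k t^k = 2\la \cdot \frac{\ol{\la} - t}{1 - \la t}.
\]
Thus, when $V = Z$ is the unilateral shift, the null pairs of Lemma \ref{L:move} express the fact that the range of a Blaschke factor is orthogonal to the Szeg\H{o} kernel at its zero.
\end{remark}

\subsection{Semicrossed products of capacity at least two}

In the abelian case only one generator has to be spatial, as in \cite[Corollary 5.12]{BK17}.

\begin{theorem}\label{T:hyper}
Let $\al$ be an action of $P$ on $\A$ and assume one of the following:
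\begin{itemize}
\item $P = \bF_+^d$, the $\al_i$ are implemented by a family of invertible rows that is uniformly bounded by $K$, and $\sum_i n_i \geq 2$;
\item $P = \bZ_+^d$, and some $\al_i$ is implemented by an invertible row $u_i$ such that $n_i \geq 2$ and $\{u_i\}$ is uniformly bounded by $K$.
\end{itemize}
Then every w*-closed subspace $\X$ of $\SP$ is hyper-reflexive with constant at most $1 + 2K^2$.
For Cuntz families the constant is at most $3$.
\end{theorem}

\begin{proof}
Choose two distinct pairs of indices $(i,j)$ and $(i',j')$, where in the abelian case $i = i'$ is the given generator.
Write $W_1, Y_1$ for $W_{i,j}, Y_{i,j}$ and $W_2, Y_2$ for $W_{i',j'}, Y_{i',j'}$.
Then
\[
Y_s^* W_t = \de_{s,t} I \quad \text{for } s,t \in \{1,2\}.
\]
This follows from \eqref{eq:vu}, together with $\Bl_i^* \Bl_{i'} = 0$ for distinct generators of $\bF_+^d$.
Put
\[
V_n = W_1^n W_2 \qand Z_n = Y_1^n Y_2.
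\]
By \eqref{eq:W} we have $V_n \in \X'$, and the relations above give condition (a) of Theorem \ref{T:dist}.
Each $V_n^k$ is an entry of some $\wh{u}_\mu$ tensored with an isometry, where $\mu$ is a word in $i$ and $i'$.
Likewise $Z_n^k$ is the adjoint of an entry of $\wh{v}_\mu$ tensored with an isometry.
This gives (b).
Finally the sequence $(V_n^*)$ is bounded and $V_n^*(h \otimes e_w) = 0$ for $n \geq |w|$, which gives (c).
\end{proof}

\subsection{Semicrossed products of capacity one}

Here every $u_i$ is a single invertible operator on $\H$.
A free system of capacity one has $d = 1$, so we may assume that $P = \bZ_+^d$.

\begin{theorem}\label{T:one}
Let $\al$ be a uniformly bounded spatial action of capacity one on a reflexive algebra $\A$.
Then $\SP$ is reflexive.
\end{theorem}

\begin{proof}
Put $\X = \SP$ and suppose that $\be(T,\X) = 0$.
We check the two conditions of Proposition \ref{P:char}.
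If $(h,g)$ is a null pair for $\A$ then $(h \otimes e_w, g \otimes e_q)$ is a null pair for $\X$, and so $\sca{T_{q,w} h, g} = 0$.
Since $\A$ is reflexive, $T_{q,w} \in \A$.

Next fix $i$.
The operators $V = W_{i,1} \in \X'$ and $Z = Y_{i,1}$ satisfy \eqref{eq:VZ} with bound $K_i$.
Let $\eta = h \otimes e_w$, where $w$ does not involve the generator $i$.
Then $V^* \eta = 0$, and we form the vectors $f_\la$ for $|\la| < 1$.
By \eqref{eq:eig} the pair $(V\xi - \ol{\la} \xi, f_\la)$ is null for every $\xi$.
Therefore
\[
\sca{T V \xi, f_\la} = \ol{\la} \sca{T\xi, f_\la} = \sca{V T \xi, f_\la}.
\]
Comparing the coefficients of $\ol{\la}^{\,k}$ shows that $(TV - VT)\xi$ is orthogonal to
\[
Z^k \eta = (v_i^*)^k h \otimes e_{i^k w} \quad \text{for all } k \geq 0.
\]
The operator $v_i$ is invertible and every element of $P$ has the form $i^k w$, so these vectors have dense span as $h$, $w$ and $k$ vary.
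Hence $T$ commutes with every $W_{i,1}$, and $T \in \SP$.
\end{proof}

\end{document}
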